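# Factoriality of arbitrary amalgamated free products of von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for an amalgamated free product $M_1*_BM_2$ of $\sigma$-finite von Neumann algebras to be a factor. No assumption is made on types, traces or indices. Away from an explicit cyclic obstruction, the center is generated by the solutions of a system of inequalities in $Z(M_1)$, $Z(M_2)$ and $Z(B)$. It follows that an amalgamated free product of two factors is a factor, except in one periodic case. When $B$ is a factor, we compute the center from Jones–Kosaki indices and determine the flow of weights.

## 1. Introduction

Let $B\subset M_1$ and $B\subset M_2$ be inclusions of $\sigma$-finite von Neumann algebras with faithful normal conditional expectations, and let $(M,E)=M_1*_BM_2$. When is $M$ a factor?

Dykema and Mukherjee met this question because a KMS state is extremal exactly when it generates a factor. They proved that the amalgamated free product of *infinitely many copies* of $B\subset M_1$ has center $Z(M_1)\cap B$ [DM, Theorem 5.2]. With finitely many algebras, the center need not lie in $B$. The best previous results are as follows.

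- For $B=\mathbb C$, Ueda [U2] gave a complete answer, following Dykema [D1, D2].
- For atomic $B$ and trace-preserving expectations, there are descriptions for hyperfinite $M_i$ and related classes [D3, DR, R]. Houdayer and Morando [HM] recently obtained a type I criterion for atomic $M_i$, and mention work in progress on the nontracial atomic case.
- Ueda posed the general problem and gave partial answers in [U3]. The strongest general theorem is due to Houdayer and Isono [HI, Theorem A]: $Z(M)\subset B$ if $M_1\not\preceq_{M_1}B$ and $B\subset M_2$ has no trivial direct summand. This leaves out, in particular, all pairs of finite index inclusions.

We solve the factoriality problem with no hypotheses.

### Definitions

A *word* is a finite alternating sequence $w=i_1\cdots i_n$ in $\{1,2\}$, and $\bar w$ is its reverse. Put $K_i=L^2(M_i)\ominus L^2(B)$. Then
$$H:=L^2(M)=\bigoplus_w H[w],\qquad H[\emptyset]=L^2(B),\qquad H[w]=K_{i_1}\otimes_B\cdots\otimes_BK_{i_n}.$$
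We write $s(\cdot)$ for supports.

Call a finite family $(x_k)$ in $M_i$ *Bessel* if the matrix $[E(x_k^*x_l)]$ is at most $1$. For $\omega\in Z(B)_+$, let $T_i(\omega)$ be the least element of the extended positive part of $Z(M_i)$ that dominates $\sum_kx_k\omega x_k^*$ for all Bessel families. This is the restriction of Haagerup's dual weight. It equals $\sum_\alpha m_\alpha\omega m_\alpha^*$ for a Pimsner–Popa basis $(m_\alpha)$, and $T_i(1)$ is the index.

**Admissible pairs.** A pair $y_i\in Z(M_i)$ with $0\le y_i\le1$ is *admissible* if $E(y_1)=E(y_2)=:y_0$ and there are $\omega_1,\omega_2\in Z(B)_+$ with
$$\omega_1+\omega_2=s(y_0)-y_0,\qquad T_i(\omega_i)\,s(y_i)\le s(y_i)-y_i\quad(i=1,2).\tag{1.1}$$

**Isolated cycles.** A nonzero projection $p\in Z(B)$ is an *isolated cycle* if, for some $u=(21)^n$ with $n\ge1$,

- $pH[u]p\cong L^2(Bp)$ as $B$-bimodules, and
- $pH[v](1-p)\otimes_BH[w]p=0$ whenever $v\in\{u,\bar u\}$ and $vw$ is a word.

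Informally, a reduced loop at $p$ can only wind around one closed path. The amalgam is *periodic* if $1$ is an isolated cycle, that is, if some tensor power of $K_2\otimes_BK_1$ is the trivial bimodule. Examples are $\mathbb C^2*\mathbb C^2$ and $M_2(\mathbb C)*_{\mathbb C^2}M_2(\mathbb C)$.

**Free elements.** For $y\in Z(M)_+$, put $y_0=E(y)$ and call $y_i=E_{M_i}(y)$ the *marginals* of $y$. Call $a\in M_i$ *$y$-centered* if $E(ya)=0$. We say that $y$ is *free* if $E(ya_1\cdots a_n)=0$ for all alternating products of $y$-centered elements. Every $a\in M_i$ is the sum of $y_0^{-1}E(y_ia)\in B$ and a $y$-centered element. Hence a free element is determined by its marginals.

### Results

**Theorem A.** *$M$ is a factor if and only if there is no isolated cycle and every admissible pair is scalar. More precisely:*

1. *Every admissible pair is the pair of marginals of a unique free $y\in Z(M)$. It satisfies $0\le y\le1$, and canonically*
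$$Ms(y)\cong M_1s(y_1)*_{Bs(y_0)}M_2s(y_2)$$
*for the expectations $a\mapsto y_0^{-1}E(y_ia)$.*
2. *Every free central projection has admissible marginals. Every central projection orthogonal to all isolated cycles equals $f+(1-g)$ for free central projections $f\le g$.*
3. *If there is an isolated cycle, then $Z(M)$ is not atomic.*

The first sentence follows from (1)–(3), since a free element with scalar marginals is scalar.

**Theorem B.** *If $M_1$ and $M_2$ are factors and $B$ is arbitrary, then $M$ is a factor if and only if the amalgam is not periodic.*

Now suppose that $B$ is a factor. For a minimal central projection $p$ of $M_i$, let $\nu(p)\in[1,\infty]$ be the Kosaki index [K] of the induced expectation $M_ip\to Bp$, and put $\lambda(p)=E(p)/\nu(p)$. A pair of minimal central projections $p\in M_1$, $q\in M_2$ is *heavy* if $\lambda(p)+\lambda(q)>1$. Tildes denote continuous cores.

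**Theorem C.** *Let $B$ be a factor with $M_1\ne B\ne M_2$, and suppose that the amalgam is not periodic.*

1. *We have $M=M_c\oplus\bigoplus Mz_{pq}$, where $M_c$ is a nonzero factor and the sum runs over the finitely many heavy pairs. Each $Mz_{pq}$ is isomorphic to $M_1p$ or $M_2q$, and*
$$E(z_{pq})=\nu(p)\nu(q)\big(\lambda(p)+\lambda(q)-1\big).$$
2. *If $K_1$ and $K_2$ are not both invertible bimodules, then the flow of weights of $M_c$ is the restriction of that of $B$ to $Z(\tilde M_1)\cap Z(\tilde M_2)\subset Z(\tilde B)$. In particular, $M_c$ is of type $\mathrm{III}_1$ if $B$ is, and of type $\mathrm{III}_0$ only if $B$ is.*

For $B=\mathbb C$, Theorem C recovers the factoriality and type classification results of Dykema and Ueda. We do not parametrize the part of the center carried by isolated cycles, and we do not treat fullness.

**Method.** The center lies in a finite algebra $Q\subset B'\cap M$ that is graded by words. On the part of $Q$ that is atomic over $Z(B)$, a trace computation forces central projections to be free (§5). On the remaining part, orthogonal central projections can overlap along a cycle only if that cycle is isolated (§6).

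We use the Cotlar identity of Mei and Ricard [MR] and Popa's intertwining criterion [P]. Section 3 is modelled on Popescu's Poisson kernels [Po], and Proposition 4.1 on Voiculescu's liberation gradient [V]. Lemma 5.1 was suggested by the trace arguments of [MSY].

## 2. Preliminaries

Fix a faithful normal state $\varphi=\varphi\circ E$, with modular group $\sigma$ and vector $\Omega$ in the positive cone $H_+$. Write $\xi^*=J\xi$ and $\xi x=Jx^*J\xi$. The group $\sigma$ restricts to the modular groups of $B$ and $M_i$ [U1, Theorem 2.6]. Thus $\Delta^{it}H[w]=H[w]$ and $H[w]^*=H[\bar w]$.

Let $\mathcal A$ be the $*$-algebra generated by $M_1$ and $M_2$. Let $e$ be the projection onto $L^2(B)$, and let $i'=3-i$. Let $H_{ij}$ be the sum of the $H[w]$ with $w$ beginning with $i$ and ending with $j$. The components of $\xi\in H$ are denoted $\xi_0=e\xi$ and $\xi_{ij}\in H_{ij}$. The projections onto the words beginning with $i$ and ending with $i$ are $L_i$ and $R_i$, respectively.

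To *shrink* a projection $p\in Z(B)$ means to replace it by a nonzero subprojection in $Z(B)$.

**Lemma 2.1** (cf. [RX]). *There is a bounded map $\pi_w:M\to M$ such that $\pi_w(x)\Omega$ is the $H[w]$-component of $x\Omega$.*

*Proof.* For $x\in\mathcal A$, the operator $\pi_w(x)$ is a sum of $2|w|+1$ terms, according to how many letters are annihilated and whether the next letter is merged. Each term is a compression of an amplification of a corner $H[v]\to H[v']$ of $\pi_w(x)$. No other word of length at least $|w|$ contributes to that corner. Induction on $|w|$ gives $\|\pi_w(x)\|\le C_w\|x\|$, and Kaplansky's density theorem finishes the proof. ∎

Put $M[w]=\pi_w(M)$. Its elements are bounded strong\* limits of sums of reduced words of type $w$, so the usual multiplication rules hold.

- If $vw$ is a word, multiplication $M[v]\times H[w]\to H[vw]$ is *concatenation*, and $\|x\xi\|^2=\langle E(x^*x)\xi,\xi\rangle$.
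- If $|w|>|v|$, all components of $M[v]H[w]$ end with the last letter of $w$.
- If $w$ ends with $j$, then $M[w]^*H[w]\subset H[\emptyset]\oplus H_{jj}$.

The projection $R_2$ commutes with $M_1$, and $R_2+e=1-R_1$ commutes with $M_2$. Hence, for $a_k\in M_{i_k}$,
$$[R_2,a_1\cdots a_n]=\sum_{k:\,i_k=2}\big(a_1\cdots a_k\,e\,a_{k+1}\cdots a_n-a_1\cdots a_{k-1}\,e\,a_k\cdots a_n\big).\tag{2.1}$$
We also have
$$(1-L_i)a(1-L_i)=E(a)(1-L_i)\qquad(a\in M_i).\tag{2.2}$$

Define
$$Q=\{x\in B'\cap M:\sigma_t(x)=x\text{ for all }t\}.$$
This algebra does not depend on $\varphi$, since the relevant Connes cocycles lie in $B$. It has the trace $\tau=\varphi|_Q$, and $Z(Q)$ contains both $Z(B)$ and $Z(M)$. The map $E:Q\to Z(B)$ is tracial, and elements of $Q$ commute with vectors in $L^2(B)$.

We regard $Q\subset L^2(Q)\subset H$. Each $\pi_w$ preserves $Q$, so the spaces $Q[w]=Q\cap M[w]$ span a dense $*$-subalgebra $\mathcal Q$. Put $\mathcal Q_{ij}=\mathcal Q\cap H_{ij}$.

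**Lemma 2.2** (Cotlar identity [MR]). *Let $L=L_i$. For $m,x,y\in Q$,*
$$\langle mLx,Ly\rangle=\langle E(m)Lx,y\rangle+\langle R_i(m)x,Ly\rangle+\langle Lx,R_i(m^*)y\rangle-\langle m_{ii}x,y\rangle .\tag{2.3}$$
*Moreover, $\|L_iy\|_4\le2\|y\|$ and $\|R_iy\|_4\le2\|y\|$.*

*Proof.* Let $m\in\mathcal Q$ and $j=i'$. Concatenation gives
$$Lm_{jj}L=Lm_{ji}(1-L)=(1-L)m_{ij}L=(1-L)m_{ii}(1-L)=0.$$
Therefore $LmL=E(m)L+LR_i(m)+L_i(m)L-m_{ii}$. This is (2.3), and it extends to $m\in Q$ by density. For $x=y$, the right side has modulus at most $4\|m\|_2\|y\|^2$. Hence $\|(Ly)(Ly)^*\|_2\le4\|y\|^2$. Finally, $R_iy=(L_iy^*)^*$. ∎

## 3. Admissible pairs give central elements

*Proof of Theorem A(1).* We may assume $y_0\ne0$. Let $(N,F)$ be the amalgamated free product in the statement, and let $\pi:M_i\to N$ be the natural homomorphisms. Let $\Omega'\in L^2(N)$ represent the faithful functional $\psi=\varphi(y_0F(\cdot))$. With $L_i'$ and $e'$ the usual projections on $L^2(N)$, put
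$$A_i=y_0(1-L_i')+\omega_i .$$
Then $A_1+A_2=1+y_0e'$. We claim that every Bessel family in $M_i$ satisfies
$$\sum_k\pi(x_k)A_i\pi(x_k)^*\le1.\tag{3.1}$$
Let $V_k=\pi\big(x_k(y_i+\varepsilon)^{-1/2}\big)y_0^{1/2}(1-L_i')$. By (2.2),
$$[V_k^*V_l]=\big[E\big(x_k^*y_i(y_i+\varepsilon)^{-1}x_l\big)(1-L_i')\big]\le1 .$$
So $\sum V_kV_k^*\le1$. Letting $\varepsilon\to0$ gives $\sum\pi(x_k)y_0(1-L_i')\pi(x_k)^*\le\pi(y_i)$. By (1.1), $\sum\pi(x_k\omega_ix_k^*)\le1-\pi(y_i)$. Adding these inequalities proves (3.1).

Next we show that the formula $W(x\Omega)=\pi(x)\Omega'$, for $x\in B$ or $x$ a reduced word, defines a contraction. Let $G_{i,n}$ be the sum of the $H[w]$ with $|w|\le n$ and $w$ not beginning with $i$. We prove by induction that $W$ is well defined on $G_{i,n}$ and that its restriction $W_{i,n}$ satisfies $W_{i,n}W_{i,n}^*\le A_i$. For $n=0$ we have $W_{i,0}W_{i,0}^*=y_0e'\le A_i$.

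For the inductive step, let $\xi=\sum a_k\xi_k$ with $a_k\in M[i]$ and $\xi_k\in G_{i,n}$. Put $g=[E(a_k^*a_l)]$. Define a row $(x_k)=(a_k)(g+\varepsilon)^{-1/2}$ and a column $(\xi_k')=(g+\varepsilon)^{1/2}(\xi_k)$. Then $\sum\|\xi'_k\|^2\to\|\xi\|^2$ as $\varepsilon\to0$, and the family $(1,x_1,x_2,\dots)$ is Bessel. By Cauchy–Schwarz and (3.1), for $\eta\in L^2(N)$,
$$\Big|\Big\langle\sum\pi(a_k)W\xi_k,\eta\Big\rangle\Big|^2=\Big|\Big\langle\sum\pi(x_k)W\xi_k',\eta\Big\rangle\Big|^2\le\sum\|\xi_k'\|^2\;\langle(1-A_i)\eta,\eta\rangle .$$
Thus $W$ is well defined on $G_{i',n+1}$, and
$$W_{i',n+1}W_{i',n+1}^*\le y_0e'+1-A_i=A_{i'}.$$
This completes the induction. The same estimates give $WW^*\le A_1+(1-A_1)=1$.

The contraction $W$ intertwines the left actions of $M_1$ and $M_2$, so $y=W^*W\in M'$. Since $\psi\circ\pi=\varphi(y_i\,\cdot)$ on $M_i$ and $y_i$ is central, $\pi$ intertwines the modular groups. Hence $W\Delta^{1/2}\subset\Delta'^{1/2}W$. For $x\in\mathcal A$ it follows that
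$$WJ\Delta^{1/2}x\Omega=\pi(x)^*\Omega'=J'W\Delta^{1/2}x\Omega .$$
So $WJ=J'W$, and $y=JyJ\in Z(M)$.

Finally, $\varphi(yx)=\psi(\pi(x))$ for $x\in\mathcal A$. Thus $y$ is free, has the given marginals, and $Ms(y)\cong N$. ∎

## 4. Free projections

**Proposition 4.1.** *Let $z\in Z(M)$ be a projection, and put $\kappa=z\,R_2(z)\in L^2(Q)$. Then $z$ is free if and only if $\kappa=\kappa^*$. In that case $(z_1,z_2)$ is admissible.*

*Proof.* Since $Q$ lies in the centralizer of $\varphi$, we have $\langle[R_2,x]z\Omega,z\Omega\rangle=\langle x\Omega,\kappa-\kappa^*\rangle$. Also $\langle x'ex''z\Omega,z\Omega\rangle=\varphi(E(zx')E(zx''))$.

Let $x=a_1\cdots a_n$ be an alternating product of $z$-centered elements $a_k\in M_{i_k}$. Suppose that $E(z\,\cdot)$ vanishes on all shorter such products. Then (2.1) gives
$$\langle x\Omega,\kappa-\kappa^*\rangle=(\delta_{i_n,2}-\delta_{i_1,2})\,\varphi\big(z_0E(zx)\big).\tag{4.1}$$
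These products and $B$ span $\mathcal A$, and $B$ commutes with $R_2$. So if $z$ is free, then $\kappa=\kappa^*$.

Conversely, let $\kappa=\kappa^*$. We prove $E(zx)=0$ by induction on $n$. For even $n$, apply (4.1) to $bx$ for all $b\in B$. For odd $n\ge3$ and any analytic $a\in M_{i_1}$, the KMS condition gives
$$\varphi(zaa_2\cdots a_n)=\varphi\big(za_2\cdots a_{n-1}\cdot a_n\sigma_{-i}(a)\big).$$
Write $a_n\sigma_{-i}(a)$ as a $z$-centered element plus an element of $B$. The right side then vanishes by induction. By density we may take $a=ba_1$, so $E(zx)=0$.

We now prove admissibility. We have $zL_2(z)=\kappa^*=\kappa$. Let $a\in Q\cap M_1$. Left multiplication by $a$ commutes with $R_2$, and right multiplication by $a$ commutes with $L_2$. Apply (2.3) with $i=2$, first to $(m,x,y)=(z,z,za^*)$ and then to $(za,z,z)$. This gives
$$\tau(azz_{22})=\tau(az_0\kappa)+\tau(a\kappa^2),\qquad \tau(azz_{22})=\tau(E(za)\kappa)+\tau(a\kappa^2).$$
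In the second identity we used $\langle(za)_{22},z\rangle=\langle za,z_{22}\rangle$. Therefore
$$\tau(az_0\kappa)=\tau(E(za)\kappa).\tag{4.2}$$

The compression of the operator $zL_2z$ to $L^2(M_1)$ commutes with the right action of $M_1$. So it is an element $h_1\in(M_1)_+$. The vector $h_1\Omega$ is the projection of $\kappa$ to $L^2(M_1)$, so $h_1\in Q\cap M_1$. By (4.2), $z_0h_1=E(h_1)z_1$.

Exchanging the indices gives $h_2$ with $z_0h_2=E(h_2)z_2$. Since $L_1+L_2=1-e$, we have $E(h_1)+E(h_2)=z_0-z_0^2$. Thus the elements $\omega_i=z_0^{-1}E(h_i)\in Z(B)_+$ satisfy
$$\omega_1+\omega_2=s(z_0)-z_0,\qquad h_i=\omega_iz_i .$$

For a Bessel family in $M_1$, (2.2) gives $\sum x_kL_2x_k^*\le1$. As $L_2$ vanishes on $L^2(M_1)$, every $\eta\in L^2(M_1)$ satisfies
$$\sum_k\langle x_kh_1x_k^*\eta,\eta\rangle=\sum_k\|L_2x_k^*(z-z_1)\eta\|^2\le\|(z-z_1)\eta\|^2=\langle z_1(1-z_1)\eta,\eta\rangle .$$
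Dividing by $z_1$ yields $T_1(\omega_1)s(z_1)\le s(z_1)-z_1$. The case $i=2$ is symmetric. ∎

## 5. The atomic part of $Q$

Call a projection $\zeta\in Z(Q)$ *elementary* if $\zeta Q$ is of type $\mathrm I_n$ for some finite $n$ and has center $\zeta Z(B)$. Let $\zeta_a$ be the supremum of the elementary projections. Every projection of $Z(Q)$ under $\zeta_a$ is an orthogonal sum of elementary ones.

**Lemma 5.1.** *If $\zeta,\zeta'\le\zeta_a$ are projections in $Z(Q)$, then $\zeta R_2(\zeta')$ is self-adjoint.*

*Proof.* We may assume that $\zeta$ and $\zeta'$ are elementary, and either equal or orthogonal. Since $R_2$ is $Z(B)$-linear, we may also assume that $E(\zeta)$ and $E(\zeta')$ are invertible in the same summand $L^\infty(X)$ of $Z(B)$.

Put $\hat\zeta=\zeta\vee\zeta'$. Then $\hat\zeta Q=L^\infty(X,D)$ for a finite-dimensional C\*-algebra $D$, and $E$ is a field of faithful traces on $D$. The compression $S$ of $R_2$ to $L^2(\hat\zeta Q)$ is a field of self-adjoint operators on $L^2(D)$.

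Let $\rho$ denote right multiplication. For $y\in\hat\zeta Q$ with $E(y)=0$, put
$$\beta_y=S\rho(y)-\rho(Sy).$$
For $x\in Q[w]$ we have $\beta_y(\hat\zeta x)=\hat\zeta[R_2,x]y$. By (2.1) and $ey=0$, the vector $[R_2,x]y\in L^2(Q)$ involves only words shorter than $w$. Hence $\beta_y$ strictly lowers the filtration by the closures of the $Z(B)$-modules $\hat\zeta\sum_{|w|\le m}Q[w]$. These modules have dense union. So $\beta_y$ is nilpotent in almost every fibre, and its fibrewise trace is zero.

There is a positive invertible $h\in Z(\hat\zeta Q)$ with $\operatorname{Tr}\rho(x)=E(hx)$ for all $x$. Consequently
$$E\big((Sh)^*y\big)=E(h\,Sy)=\operatorname{Tr}(S\rho(y)).$$
If $y=y^*$, the right side is real. The left side is also real for $y=h$. It is therefore real for every self-adjoint $y\in\hat\zeta Q$, which means that $Sh=\hat\zeta R_2(h)$ is self-adjoint.

The element $h$ is a combination of $\zeta$ and $\zeta'$ with positive invertible coefficients in $L^\infty(X)$. This proves the case $\zeta=\zeta'$. In the orthogonal case, multiply $Sh$ by $\zeta$ and use the first case. ∎

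Let $c\in Z(B)$ be the supremum of the projections $s(E(x^*x))$, over $x\in Q[(21)^n]$ and $n\ge1$. Vectors in $(1-c)L^2(Q)$ have no component in $H_{12}\oplus H_{21}$.

Any nonzero projection $p\le c$ in $Z(B)$ can be shrunk so that, for some $u=(21)^n$, there is $d$ with
$$d\in pQ[u],\qquad E(d^*d)=p,\qquad pQ[(21)^m]=0\ \ (1\le m<n).\tag{5.1}$$
To see this, take $n$ minimal with $pQ[(21)^n]\ne0$, then cut down and normalize a nonzero element. Note that $dd^*-p\in\mathcal Q_{22}$ and $d^*d-p\in\mathcal Q_{11}$. After shrinking again, one of the following holds:

- **(U)** $d$ is a unitary of $pQ$;
- **(N)** $E((dd^*-p)^2)=E((d^*d-p)^2)$ has support $p$.

**Lemma 5.2.** *No nonzero projection $p\le c$ in $Z(B)$ satisfies $p\le\zeta_a$.*

*Proof.* Suppose otherwise. Arrange (5.1) together with (U) or (N), and take a nonzero elementary $\zeta\le p$. By Lemma 5.1, $R_2(\zeta)=pR_2(\zeta)$ is self-adjoint, so $\zeta_{12}=\zeta_{21}=0$. Thus $E(\zeta x^l)=0$ for all $x\in\mathcal Q_{21}$ and $l\ge1$. Hence $\zeta x$ is fibrewise nilpotent.

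In case (U), the choice $x=d$ gives a contradiction. In case (N), put $a=dd^*$, $b=d^*d$ and $\mu=E(a^2)=E(b^2)$. Then $\mu\ne1$ almost everywhere on $p$. Let
$$g_t(r)=r^2-\mu+t(r-1).$$
Since $a^2=a+d(b-p)d^*$, we have $g_t(a)\in\mathcal Q_{22}$, and similarly $g_t(b)\in\mathcal Q_{11}$. So $g_t(a)g_t(b)\in\mathcal Q_{21}$. In almost every fibre of $\zeta Q$ we get $\det g_t(a)\det g_t(b)=0$ for all rational $t$. This is impossible, because $g_t(r)$ is a nonzero polynomial in $t$ for each real $r$. ∎

## 6. The diffuse part of $Q$

We use three standard properties of the positive cone. We have $x^*H_+x\subset H_+$ and $eH_+=L^2(B)_+$. For $\xi,\xi'\in H_+$, the equality $\langle x^*\xi x,\xi'\rangle=0$ holds if and only if $s(\xi)xs(\xi')=0$.

Define
$$C_i=\{\xi\in H_+:\xi_{i'i'}=0\}.$$
A central projection $z$ is *$i$-long at* $p\in Z(B)$ if there is $\xi\in C_i\cap zH$ such that the central support of $\xi_0$ in $B$ dominates $p$. It is *centrally $i$-long at* $p$ if $\xi$ can be chosen in $L^2(Q)$. Both properties survive shrinking $p$.

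**Lemma 6.1.** *Let $\xi\in C_i$ and $x\in M[w]$, where $w$ begins with $i'$ and ends with $j$. Then $x^*\xi x\in C_j$ and $(x^*\xi x)_0=(x^*\xi_0x)_0$.*

*Proof.* We have $x^*\xi_0x\in H[\emptyset]\oplus H_{jj}$ and $x^*\xi_{ii}x\in H_{jj}$. The vector $\xi_{i'i}x$ consists of words longer than $w$ that end with $j$. So all components of $x^*\xi_{i'i}x$ end with $j$. Taking adjoints, all components of $x^*\xi_{ii'}x$ begin with $j$. ∎

**Lemma 6.2.** *If $pz(1-\zeta_a)\ne0$, then after shrinking $p$, the projection $z$ is centrally $i$-long at $p$ for some $i$.*

*Proof.* Put $\zeta=pz(1-\zeta_a)$. By Popa's criterion [P, Theorem 2.1 and Corollary 2.3], one of the following holds.

(a) There is a net of unitaries $U_\alpha\in\zeta Q$ with $\|E(xU_\alpha)\|_2\to0$ for all $x\in Q$.

(b) There are a projection $r\in\zeta Q$, a homomorphism $\theta:rQr\to Z(B)$ and a nonzero partial isometry $v\in rQ$ with $xv=v\theta(x)$ for all $x\in rQr$.

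In case (b), $r'=vv^*$ satisfies $r'Qr'=Z(B)r'$. Its central support then dominates a nonzero elementary projection, contradicting $\zeta\zeta_a=0$. So (a) holds.

The contractions $\eta\mapsto e(\eta U_\alpha)$ vanish on $(BQ\Omega)^\perp$ and tend to zero on $BQ\Omega$. Hence $exU_\alpha\Omega\to0$ for every $x\in M$. After passing to a subnet, there is $i$ such that the vectors $a_\alpha=R_i(U_\alpha)$ satisfy $\inf\|a_\alpha\|_2>0$. By Lemma 2.2, $\|a_\alpha\|_4\le2$.

By (2.1), $[m,R_i]U_\alpha\Omega\to0$ for $m\in\mathcal A$. For any $x\in M$ we have $\|xU_\alpha\Omega\|\le\|x\Omega\|$ and
$$\|xa_\alpha\|^2=\langle x^*x\Omega,a_\alpha a_\alpha^*\rangle\le4\|x^*x\Omega\| .$$
Take $x=z-m$, where $m\in\mathcal A$ tends to $z$ boundedly and strongly\*. We obtain $za_\alpha-a_\alpha=[z,R_i]U_\alpha\Omega\to0$.

Let $\xi$ be a weak cluster point of the bounded net $a_\alpha^*a_\alpha$ in $L^2(Q)$. Then $\xi\ge0$, $\tau(\xi)>0$ and $\xi=pz\xi$. For $m\in\mathcal Q_{i'i'}$ we have $\tau(ma_\alpha^*a_\alpha)=\langle ma_\alpha^*,a_\alpha^*\rangle=0$, because $a_\alpha^*\in L_iH$ and $L_imL_i=0$. Thus $\xi\in C_i$. Shrink $p$ to $s(\xi_0)$. ∎

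**Lemma 6.3.** *Let $0\ne p\le c$. If $z$ is (centrally) $i$-long at $p$, then after shrinking $p$ it is (centrally) both $1$-long and $2$-long at $p$.*

*Proof.* Arrange (5.1) together with (U) or (N). Let $\xi$ witness the hypothesis.

In case (N), let $x$ be a nonzero homogeneous component of whichever of $dd^*-p$ and $d^*d-p$ lies in $\mathcal Q_{i'i'}$. Shrink $p$ to $s(E(x^*x))$. By Lemma 6.1, $x^*\xi x\in C_{i'}\cap zH$ and $(x^*\xi x)_0=E(x^*x)\xi_0$, as required.

In case (U), let $x\in p\mathcal Q_{11}$. The elements $d^{*l}xd^l$ have constant $2$-norm and their lengths tend to infinity. So $\tau(zx)=\tau(zd^{*l}xd^l)\to0$. Hence $(pz)_{11}=0$, and likewise $(pz)_{22}=0$. Thus $pz\in C_1\cap C_2$. Its component $pz_0$ has support $p$, since $\xi=z\xi$ forces $p\le s(z_0)$. ∎

**Lemma 6.4.** *Let $0\ne p\le c$, and let $z,z'$ be orthogonal central projections. Suppose that, for both $i$, $z$ is centrally $i$-long at $p$ and $z'$ is $i$-long at $p$. Then $p$ dominates an isolated cycle.*

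*Proof.* Arrange (5.1). We show that
$$pM[uw]p=dM[w]p\quad\text{whenever $uw$ is a word.}\tag{6.1}$$
By symmetry, the same then holds for $\bar u$ and $d^*$. These two identities say that $p$ is an isolated cycle.

Let $y\in pM[uw]p$. Subtracting $d\,\pi_w(d^*y)$, we may assume that $\pi_w(d^*y)=0$. We must show that $y=0$. Let $j$ be the last letter of $uw$. Since $d^*$ does not cancel completely against $y$, every component of $y^*d$ begins with $j$ and ends with $1$.

Choose $\xi\in C_1\cap pzL^2(Q)$ with $s(\xi_0)=p$. Choose $\xi'\in C_{j'}\cap z'H$ witnessing that $z'$ is $j'$-long at $p$. By Lemma 6.1, $\xi^{(l)}=d^{*l}\xi d^l$ lies in $C_1$, and $\xi^{(l)}_0=\xi_0$. Since $zz'=0$ and $\xi'_{jj}=0$,
$$0=\langle y^*\xi^{(l)}y,\xi'\rangle=\langle y^*\xi_0y,\xi'_0\rangle+2\operatorname{Re}\langle y^*\xi^{(l)}_{21}y,\xi'\rangle .\tag{6.2}$$

On $G=pL^2(Q)\cap(H[\emptyset]\oplus H_{21})$, consider the isometries $\ell\eta=d\eta$ and $r\eta=\eta d$. The contraction $\Theta=\ell^*r$ preserves length. A component of $d^*\xi^{(l)}d$ in $H_{21}$ can arise only by cancelling $d^*$ completely against $\xi^{(l)}_{21}d$. Hence $\xi_{21}^{(l)}=\Theta^l\xi_{21}$.

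By the mean ergodic theorem, the Cesàro means of these vectors converge to a fixed vector $\eta\in G\cap H_{21}$ of $\Theta$. Since $\ell$ and $r$ are isometries, $\eta d=d\eta$. By (5.1), all components of $\eta$ have length at least $|u|$. Therefore $\eta=r^*(d\eta)=d\,(r^*\eta)$. It follows by concatenation that
$$y^*\eta y=(y^*d)\big((r^*\eta)y\big)\in H_{jj},$$
which is orthogonal to $\xi'$.

Averaging (6.2) now gives $\langle y^*\xi_0y,\xi_0'\rangle=0$, so $y\,s(\xi_0')=0$. The same applies to $yb$ for every $b\in B$. Hence $y=yp=0$. ∎

Let $z_\infty$ be the central support of $c(1-\zeta_a)$ in $M$.

**Proposition 6.5.** *If a central projection $z'\le z_\infty$ is orthogonal to all isolated cycles, then $c\,s(z_0')(1-\zeta_a)\le z'$.*

*Proof.* Put $z=1-z'$ and suppose that the conclusion fails. By Lemmas 6.2 and 6.3, there is a nonzero $p\le c\,s(z_0')$ at which $z$ is centrally $1$-long and $2$-long.

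We have $pz'\ne0$, and $z'$ is the central support of $\zeta'=z'c(1-\zeta_a)$. So there are a word $w$ and $x\in M[w]p$ with $\zeta'x\ne0$. Let $p'\ne0$ be the product of $s(E(\zeta'))$ and the central support of $E(xx^*)$ in $B$. By the same lemmas, we can shrink $p'$ so that $z'$ is centrally $1$-long and $2$-long at $p'$. We still have $p'x\ne0$.

If $w=\emptyset$, then $p'\le p$, and we replace $p$ by $p'$. Otherwise, let $w$ begin with $i'$ and end with $j$. Take $\xi\in C_i\cap z'L^2(Q)$ with $s(\xi_0)\ge p'$. By Lemma 6.1, $x^*\xi x\in C_j\cap z'H$. Its component in $L^2(B)$ is supported under $p$, and it is nonzero because $\langle x^*\xi_0x,\Omega\rangle\ne0$. Shrinking $p$ and using Lemma 6.3, we make $z'$ both $1$-long and $2$-long at $p$.

In either case, Lemma 6.4 gives an isolated cycle under $s(z_0')$. Such a projection is not orthogonal to $z'$, a contradiction. ∎

*Proof of Theorem A(2).* The first assertion is part of Proposition 4.1. Let $z$ be a central projection orthogonal to all isolated cycles. Put
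$$z'=zz_\infty,\qquad f=z(1-z_\infty),\qquad g=1-z'.$$
Then $z=f+(1-g)$ and $f\le g$. By Proposition 4.1, it suffices to show that $fR_2(f)$ and $gR_2(g)$ are self-adjoint. We check this on a partition of $1$ in $Z(B)$.

- On $1-c$, the vectors $R_2(f)$ and $R_2(g)$ equal $f_{22}$ and $g_{22}$, which are self-adjoint.
- On $c$, we have $cf\le\zeta_a$, so Lemma 5.1 applies to $f$.
- On $c\,s(z_0')$, Proposition 6.5 shows that $g$ lies under $\zeta_a$, so Lemma 5.1 applies to $g$.
- On $c(1-s(z_0'))$, we have $g=1$, so $R_2(g)=0$. ∎

The first two items also show that $1-z_\infty$ is always free.

## 7. Isolated cycles

Let $p$ be an isolated cycle. Put $N=pMp$, $N[w]=pM[w]p$ and $X[w]=pH[w]p$. By definition,
$$X[vw]=X[v]\otimes_BX[w]\cong X[w]\qquad(v\in\{u,\bar u\},\ vw\text{ a word}).\tag{7.1}$$
Thus the $X[w]$ fall into finitely many isomorphism classes. Shrinking $p$ gives another isolated cycle.

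**Lemma 7.1.** *Every bounded right $B$-linear operator on $X[w]$ is left multiplication by an element of $B$. Thus $X[w]$ is a Morita equivalence between two direct summands of $Bp$.*

*Proof.* We may assume $w\ne\emptyset$. Choose $v,v'\in\{u,\bar u\}$ and $l$ so that $|v^l|\ge|w|$ and $v^lw=wv'^l$ is a word. The given operator acts on the first $|w|$ letters of longer words. On $X[v^l]\cong L^2(Bp)$ it is left multiplication by some $b\in B$. It therefore equals $b$ on $X[v^lw]=X[v^l]\otimes_BX[w]$. This space contains $X[w]\otimes_BX[v'^l]\cong X[w]$. ∎

**Lemma 7.2.** *Let $N$ be a von Neumann algebra with atomic center, and let $D\subset N$ be an abelian von Neumann subalgebra. Suppose that $N$ is the weakly closed span of finitely many sets $Y_k$, and that there are $*$-homomorphisms $\alpha_k:D\to D$ with $fx=x\alpha_k(f)$ for $f\in D$ and $x\in Y_k$. Then $D$ is atomic.*

*Proof.* Let $r\in D$ be a nonzero projection. Suppose that $r\alpha_k(f)\ne rf$ for some projection $f$. Then one of $rf(1-\alpha_k(f))$ and $r(1-f)\alpha_k(f)$ is a nonzero projection $r'\le r$ with $r'\alpha_k(r')=0$.

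After finitely many such replacements, each $k$ satisfies either $r\alpha_k(r)=0$ or $r\alpha_k(f)=rf$ for all $f$. In the first case $rY_kr=0$. In the second, $rY_kr$ commutes with $D$. Hence $Dr\subset Z(rNr)=Z(N)r$, so $Dr$ is atomic. ∎

*Proof of Theorem A(3).* Suppose that $Z(M)$ is atomic. Tensoring all algebras with $B(\ell^2)$, we may assume that $B$ is properly infinite. By Lemmas 7.1 and 7.2, $Z(B)p$ is atomic. Shrink $p$ so that $Bp$ is a factor, and put $A=(Bp)'\cap N$.

*Step 1: $Z(A)$ is atomic.* Each nonzero $X[w]$ is an invertible bimodule over an infinite factor. So it is $L^2(Bp)$ twisted by an automorphism $\gamma$, which we take from a finite list. That is, there is a right $B$-linear unitary $t:L^2(Bp)\to X[w]$ with $bt=t\gamma(b)$.

Left multiplication identifies $N[w]$ with $tI$ for a nonzero two-sided ideal $I\subset Bp$. Take a nonzero projection $f\in I$, and let $x\in N[w]$ correspond to $tf$. Choose partial isometries $v_k\in Bp$ with $v_k^*v_k\le f$ and $\sum v_kv_k^*=p$. Then
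$$x_w=\sum_k\gamma^{-1}(v_k)xv_k^*\in N[w]$$
corresponds to $t$. The sum is bounded because its terms have orthogonal left supports and orthogonal right supports. Hence $N[w]=x_wB$, where $x_w$ belongs to
$$N_\gamma=\{x\in N:bx=x\gamma(b)\text{ for all }b\in Bp\}.$$

The space $N_\gamma$ is an $A$-bimodule, and $N_\gamma N_\gamma^*$ and $N_\gamma^*N_\gamma$ lie in $A$. It is thus a Morita equivalence between direct summands of $A$, and it induces an isomorphism between their centers. Lemma 7.2, applied to the sets $N_\gamma B$, shows that $Z(A)$ is atomic.

*Step 2: $A$ is a direct sum of matrix algebras of bounded size.* The spaces $A[w]=A\cap N[w]$ have dimension at most one and span a dense subspace of $L^2(A)$. Take $d\in A[u]$ with $E(d^*d)=p$. By (7.1), $A[uw]=dA[w]$ and $A[\bar uw]=d^*A[w]$.

If $w\ne\emptyset$ and $uw$ is a word, then $d^*A[w]$ involves only words shorter than $uw$. The symmetric statement holds for $\bar u$. By induction on length, the finite-dimensional space $\sum_{|w|\le|u|}A[w]$ is cyclic for the self-adjoint operator $d+d^*$ on $L^2(A)$. Its commutant is therefore of type $\mathrm I_{\le m}$ for some finite $m$. This commutant contains $A^{\mathrm{op}}$. By Step 1, $A$ is a direct sum of matrix algebras of size at most $m$.

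*Step 3: contradiction.* The group $\sigma$ preserves $A$ and fixes $Z(A)$, and $\sigma_t(d)=\mu^{it}d$ for some $\mu>0$. If $\mu\ne1$, each block of $d$ has rotation-invariant spectrum, so $d^m=0$. But $E(d^{*m}d^m)=p$. Thus $d\in Q$ and $p\le c$.

The subalgebra $pQ\subset A$ is a direct sum of matrix algebras, so $p\le\zeta_a$. This contradicts Lemma 5.2. ∎

## 8. Proofs of Theorems B and C

### Proof of Theorem B

All admissible pairs are scalar. By Theorem A, it suffices to show that an isolated cycle $p\ne1$ forces periodicity.

Since $M_i$ is a factor, $(1-p)K_ip$ has left support $1-p$ and right support $p$. In particular, $K_i$ is faithful on both sides. Taking $|w|=1$ in the definition of an isolated cycle gives $pH[v](1-p)=0$ for $v\in\{u,\bar u\}$. Hence
$$pH[u]\cong pH[\bar u]\cong L^2(Bp).$$

Put $X=pK_1$ and write $\bar u=1w$. Then $X\otimes_BH[w]\cong L^2(Bp)$, and $H[w]$ is faithful. So every right $B$-linear operator on $X$ comes from $Bp$. Thus $\bar X\otimes_BX\cong L^2(Br)$, where $r\ge1-p$ is the right support of $X$.

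Since $1u=\bar u1$, we have $X\otimes_BH[u]=pH[\bar u]\otimes_BK_1\cong X$. Therefore $rH[u]\cong L^2(Br)$. Together with $pH[u]\cong L^2(Bp)$, this gives $H[u]\cong L^2(B)$. ∎

### Proof of Theorem C(1)

For any projection $q\in Z(M_i)$, put $\nu(q)=E(T_i(1)q)$. This is additive in $q$. It is at least $1$ for $q\ne0$, because the single element $E(q)^{-1/2}q$ is Bessel. For minimal $q$ it is the index defined in §1, and $T_i(1)q=\lambda(q)^{-1}q$. By the restriction on index values [K], every nonzero $q$ satisfies either $\nu(q)\ge2$, or $\nu(q)=1$ and $M_iq=Bq$. Since $M_i\ne B$, we have $\lambda(q)<1$ for minimal $q$.

*Heavy pairs give summands.* One member of a heavy pair has $\lambda>1/2$, and hence $\nu=1$. As $\sum_p\lambda(p)\le1$ in each $M_i$, there are finitely many heavy pairs. Let $(p,q)$ be one, with $\nu(q)=1$, say. Put
$$y_0=\nu(p)\big(\lambda(p)+\lambda(q)-1\big),\qquad y_1=\frac{y_0\,p}{E(p)},\qquad y_2=\frac{y_0\,q}{E(q)}.$$
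This pair is admissible, with $\omega_1=1-E(q)$ and $\omega_2=E(q)-y_0$. Let $y$ be the corresponding free element, and put $z_{pq}=s(y)\le p\wedge q$. Then $Mz_{pq}\cong M_1p*_BB=M_1p$. Thus $z_{pq}$ is a minimal central projection and $y$ is a multiple of it. So $z_{pq}$ is free, and $E(z_{pq})\ge y_0$.

*Every free projection $f\ne0,1$ is a sum of projections $z_{pq}$.* Put $q_i=s(f_i)$. Applying $E$ to (1.1) gives
$$\omega_1+\omega_2=1-f_0>0,\qquad\omega_i\,\nu(q_i)\le E(q_i)-f_0 .$$
Suppose that both $\nu(q_i)\ge2$. Then $q_i=1$ and $\nu(q_i)=2$. So each $M_i$ is either $B\oplus B$ or a factor of index two over $B$, and $K_i\otimes_BK_i\cong L^2(B)$. If one $M_i$ is $B\oplus B$, the amalgam is periodic. If both are factors, $f$ has scalar marginals and is scalar. Both cases are excluded.

We may therefore assume that $q=q_2$ is minimal with $\nu(q)=1$. Then $\omega_1\ge1-\lambda(q)>0$. Hence $\nu(q_1)<\infty$, and $q_1$ is a finite sum of minimal central projections $p$. For each of them, (1.1) gives
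$$0<E(fp)\le E(p)-\omega_1\nu(p)\le\nu(p)\big(\lambda(p)+\lambda(q)-1\big).\tag{8.1}$$
So $(p,q)$ is heavy. By Theorem A(1), $Mf\cong M_1q_1$. Thus $fp$ is central and carries the same representation of $\mathcal A$ as $z_{pq}$. It follows that $fp=z_{pq}$.

Applying (8.1) to $f=z_{pq}$ proves the formula for $E(z_{pq})$. There is no isolated cycle, so by Theorem A(2) the center is spanned by $1$ and the $z_{pq}$.

Put $z_c=1-\sum z_{pq}$ and $M_c=Mz_c$. Fix $p$ occurring in a heavy pair. Summing over its partners $q$ gives
$$\sum_qE(z_{pq})=\nu(p)\Big(\sum_qE(q)-(1-\lambda(p))\sum_q\nu(q)\Big)<\nu(p)\lambda(p)=E(p).$$
The inequality is strict because equality would force $M_2=B$. By this and its symmetric version,
$$s(E_{M_i}(z_c))=1\qquad(i=1,2).\tag{8.2}$$
In particular $z_c\ne0$, and $M_c$ is a factor. ∎

### Proof of Theorem C(2)

By [U1, Theorem 5.1], $\tilde M=\tilde M_1*_{\tilde B}\tilde M_2$. We apply the preceding sections to this product and mark its objects with tildes. The dual action $\theta$ preserves all these objects and is ergodic on $Z(\tilde B)$. Hence $\tilde c\in\{0,1\}$, each $\tilde K_i$ is faithful, and each nonzero $\tilde Q[w]$ has full support in $Z(\tilde B)$.

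**Case $\tilde c=0$.** One of $\tilde{\mathcal Q}_{11}$ and $\tilde{\mathcal Q}_{22}$ vanishes, since otherwise concatenation would give $\tilde{\mathcal Q}_{21}\ne0$. Say $\tilde{\mathcal Q}_{22}=0$.

Let $z\in Z(\tilde M)$, so that $x=z-E(z)$ lies in $\tilde H_{11}$. For $b\in\tilde M[2]$, comparing the $\tilde H_{12}$-components of $zb=bz$ gives $xb=0$. Faithfulness of $\tilde K_2$ gives $x=0$. Thus $Z(\tilde M)=Z(\tilde M_1)\cap Z(\tilde M_2)$ and $M=M_c$.

**Case $\tilde c=1$.** We first show that the core has no isolated cycle. Suppose that $p$ is one, with word $u=(21)^n$, and let $y\in p\tilde M[u](1-p)$. By definition, $E(y^*y)t=0$ whenever $t=tp$ is a finite sum of components beginning with $2$.

Take $d\in\tilde Q[(21)^m]$ with $m>n$ such that $r=E(d^*d)$ is a projection. Apply the last identity to $t=dy^*$ and to $t=(dd^*-r)y^*$. With $x=E(y^*y)y^*$, we obtain
$$dx=0,\qquad(dd^*-r)x=0.$$
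The second product is a concatenation, so $E((dd^*-r)^2)\,x=0$. Since $E((dd^*-r)^2)=E((d^*d-r)^2)$, also $(d^*d-r)x=0$. Hence $rx=0$. The projections $r$ have supremum $\tilde c=1$, so $x=0$ and $y=0$.

Therefore $p\tilde H[u]\cong L^2(\tilde Bp)$. The largest projection of $Z(\tilde B)$ with this property is $\theta$-invariant, so it is $1$. Now let $a,a'\in M[i]$. By Lemma 7.1, there is $b\in\tilde B$ with $aE(a'^*t)=bt$ for all $t\in\tilde M[i]$. By faithfulness $b$ is unique. It is thus $\theta$-invariant and lies in $B$. So all rank-one operators on the right module $K_i$ come from $B$, and both $K_i$ are invertible. This contradicts the hypothesis.

The free projection $1-\tilde z_\infty$ is $\theta$-invariant, so it lies in $Z(M)$. It differs from $1$ by Lemma 5.2. It is therefore a sum of projections $z_{pq}$, and $z_c\le\tilde z_\infty$.

Let $z\le z_c$ be a central projection of $\tilde M$, and put $z'=z_c-z$. Proposition 6.5, applied to both, gives $s(z_0)s(z_0')\le\tilde\zeta_a$. By Lemma 5.2, $s(z_0)s(z_0')=0$. Thus $z=s(z_0)z_c$. By (8.2), multiplication by $z_c$ is injective on $\tilde M_i$, so $s(z_0)$ commutes with $\tilde M_1$ and $\tilde M_2$. Hence $x\mapsto xz_c$ is a $\theta$-equivariant isomorphism of $Z(\tilde M_1)\cap Z(\tilde M_2)$ onto $Z(\tilde M)z_c$. ∎
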